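\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{A rooted odd decomposition theorem for signed graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every connected $2d$-regular graph of odd order
decomposes into $d$ closed trails of odd length with a common
vertex. This was conjectured by M\'a\v cajov\'a and \v Skoviera
(SIAM J. Discrete Math. 31 (2017), 1923--1936), who verified it
for $d\le 3$. We deduce the conjecture from a characterization of
the signed eulerian graphs that decompose into $d$ unbalanced
closed trails through one vertex. The characterization also
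determines exactly which degree sequences force such a
decomposition.
\end{abstract}

\section{Introduction}

By Euler's theorem, the edges of a connected graph with even
degrees form one closed trail. The problem of splitting them into
several closed trails of odd length arose from the theory of
nowhere-zero flows on signed graphs, initiated by
Bouchet~\cite{Bouchet}. Call a closed trail in a signed graph
\emph{unbalanced} if it has an odd number of negative edges. A
\emph{$d$-odd decomposition} is a partition of the edge set into
$d$ unbalanced closed trails. It is \emph{rooted} if some vertex,
its \emph{root}, lies on all of them. We apply these terms to an
unsigned graph by making every edge negative, so that the trails
are required to have odd length.

The following results of M\'a\v cajov\'a and \v Skoviera describe
the unrooted case and show where rooted decompositions are needed.

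\begin{theorem}{\rm (M\'a\v cajov\'a and \v Skoviera \cite{MSodd,MSflow})}
\label{Th:MS}
\begin{itemize}
\item[\rm (1)] An eulerian graph $G$ has a $d$-odd decomposition
if and only if $|E(G)|\equiv d\pmod 2$ and $G$ contains $d$
edge-disjoint odd circuits.
\item[\rm (2)] For $d\le3$, every connected $2d$-regular graph of
odd order has a rooted $d$-odd decomposition.
\item[\rm (3)] A signed eulerian graph with an odd number of
negative edges has a nowhere-zero $3$-flow if and only if it has a
rooted $3$-odd decomposition.
\end{itemize}
\end{theorem}

They proposed that the restriction on $d$ in Statement~(2) can be
dropped.

\begin{conjecture}{\rm (M\'a\v cajov\'a and \v Skoviera \cite{MSodd})}
\label{Conj}
For every $d\ge1$, every connected $2d$-regular graph of odd order
has a rooted $d$-odd decomposition.
\end{conjecture}

Katerinis~\cite{Kat} showed that deleting any vertex from a
$2d$-regular $2d$-edge-connected graph of odd order leaves a graph
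with a $d$-factor. Together with Lemma~\ref{Le:trails} below, this
gives the conjecture for $2d$-edge-connected graphs. Packings of
odd trails have been studied in \cite{CM,CMW,IS}, building on the
theorem on non-zero $A$-paths in~\cite{CGGGLS}. A packing does not
by itself give a decomposition, because absorbing the unused edges
may change the parity of its trails. To our knowledge, the
conjecture has remained open for every $d\ge4$.

We prove it by characterizing rooted decompositions in all signed
eulerian graphs. For an orientation $\tau$ of a signed graph, let
$\partial\tau(v)$ be the number of half-edges directed away from
$v$ minus the number directed towards~$v$.

\begin{theorem}\label{Th:main}
Let $(G,\sigma)$ be a signed eulerian graph and let $d\ge1$. Then
$(G,\sigma)$ has a rooted $d$-odd decomposition if and only if its
number of negative edges has the parity of $d$ and it has an
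orientation $\tau$ such that
\[
\Bigl|\sum_{v\in U}\partial\tau(v)-\sum_{v\notin U}\partial\tau(v)\Bigr|
\ge 2d \qquad\mbox{for every } U\subseteq V(G).
\]
\end{theorem}

If all edges are negative, every half-edge may be directed away
from its vertex, and then $\partial\tau(v)$ is the degree of $v$.
This yields Conjecture~\ref{Conj} and two extensions of it.

\begin{corollary}\label{Co:degrees}
An eulerian graph $G$ has a rooted $d$-odd decomposition in each
of the following cases:
\begin{itemize}
\item[\rm (1)] $G$ is $2d$-regular and has odd order;
\item[\rm (2)] all degrees are divisible by $2d$, and $|E(G)|$ is
an odd multiple of $d$;
\item[\rm (3)] $|E(G)|\equiv d\pmod2$, and for every
$U\subseteq V(G)$ the degree sums of $U$ and $V(G)-U$ differ by at
least $2d$.
\end{itemize}
\end{corollary}

Condition (3) is best possible for every degree sequence; see
Proposition~\ref{Pr:sharp}. Our second corollary extends the
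forward implication of Theorem~\ref{Th:MS}~(3) from $3$ to every
odd number.

\begin{corollary}\label{Co:mod}
Let $d$ be odd. A signed eulerian graph with an odd number of
negative edges has a rooted $d$-odd decomposition if and only if
it has an orientation $\tau$ with $\partial\tau(v)\equiv0\pmod d$
for every vertex $v$.
\end{corollary}

Our basic move resembles one used for the $8$-flow theorem of Luo,
M\'a\v cajov\'a, \v Skoviera, and Zhang~\cite{LMSZ}. They give the
classes of a $3$-edge-coloring the same parity of negative edges
by interchanging two colors on an unbalanced circuit, a move that
changes two parities at once. In our problem the classes are
closed trails, and the two colors are the two orientations of an
edge. Interchanging them along a suitable unbalanced closed trail
through the root produces two more unbalanced classes. We first
determine when this move is blocked. For that we use the
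alternating trail method of Gallai~\cite{Gallai} and
Tutte~\cite{Tutte}, and the resulting formula
(Lemma~\ref{Le:minmax}) is a form of Tutte's $f$-factor theorem.
The formula settles highly edge-connected graphs. The main new
step is a reduction along a minimum edge cut, which removes the
connectivity assumption and locates the root. The proof is
self-contained and does not use Theorem~\ref{Th:MS}.

\section{Terminology and notation}

All graphs are finite, and loops and parallel edges are allowed.
For $U\subseteq V(G)$, we write $G[U]$ for the subgraph induced by
$U$ and $\delta(U)$ for the set of edges with exactly one end in
$U$. A graph is \emph{$m$-edge-connected} if $|\delta(U)|\ge m$
for every nonempty proper subset $U$ of its vertices. In
particular, a one-vertex graph is $m$-edge-connected for all $m$.
A graph is \emph{eulerian} if it is connected, has at least one
edge, and has only even degrees. All its edge cuts then have even
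size.

Every edge has two \emph{half-edges}, and $H(v)$ is the set of
half-edges at $v$. A \emph{trail} is a sequence
\[
T=v_0,\,h_1,h_1',\,v_1,\ \dots,\ v_{m-1},\,h_m,h_m',\,v_m
\]
in which $h_i\in H(v_{i-1})$ and $h_i'\in H(v_i)$ are the halves
of an edge $e_i$, and $e_1,\dots,e_m$ are distinct. It is
\emph{trivial} if $m=0$ and \emph{closed} if $v_0=v_m$.

A \emph{signature} is a map $\sigma\colon E(G)\to\{+1,-1\}$, and
the pair $(G,\sigma)$ is a \emph{signed graph}. We write
$n(\sigma)$ for the number of negative edges and $\sigma(T)$ for
the product of the signs along a trail $T$. \emph{Switching} at a
vertex negates the signs of the non-loop edges at that vertex.
Signatures related by switchings are \emph{equivalent}. The
\emph{frustration index} $\ell(G,\sigma)$ is the least number of
negative edges in a signature equivalent to $\sigma$. Switching
preserves the sign of every closed trail, so in an eulerian graph
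it preserves the parity of $n(\sigma)$.

An \emph{orientation} of $(G,\sigma)$ gives each half-edge $h$ a
value $\tau(h)\in\{+1,-1\}$ so that $\tau(h)\tau(h')=-\sigma(e)$
whenever $h$ and $h'$ are the halves of $e$. The value $+1$ stands
for the direction away from the vertex. Note that any assignment
of values $\pm1$ to the half-edges is an orientation for exactly
one signature. The \emph{excess} at $v$ is
$\partial\tau(v)=\sum_{h\in H(v)}\tau(h)$, and it is even when $G$
is eulerian. The two values on a positive edge sum to $0$, and
those on a negative edge sum to $\pm2$. Therefore
\begin{equation}\label{Eq:total}
\Bigl|\sum_v\partial\tau(v)\Bigr|\le 2n(\sigma)
\qquad\mbox{and}\qquad
\sum_v\partial\tau(v)\equiv 2n(\sigma)\pmod 4 .
\end{equation}
When we switch at $v$, we also negate $\tau$ on $H(v)$. The result
is an orientation for the new signature, in which the excess at
$v$ is negated and all other excesses are unchanged.

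A trail $T$ as above is \emph{directed} if
$\tau(h_{i+1})=-\tau(h_i')$ for $1\le i<m$. Read backwards, a
directed trail is still directed. Multiplying the signs along a
nontrivial directed trail gives
\begin{equation}\label{Eq:sign}
\sigma(T)=-\tau(h_1)\tau(h_m').
\end{equation}
The edges of any nontrivial trail can be oriented so that it is
directed and $\tau(h_1)=+1$. To \emph{flip} a directed trail is to
negate $\tau$ on all its half-edges. This adds $-2\tau(h_1)$ to
the excess at $v_0$ and $-2\tau(h_m')$ to the excess at $v_m$, and
it has no other effect on the excesses.

\begin{definition}
{\rm Let $(G,\sigma)$ be a signed eulerian graph with an
orientation $\tau$.
\begin{itemize}
\item[(1)] We say that $\tau$ is \emph{concentrated} at a vertex
$r$ if $\partial\tau(v)=0$ for all $v\ne r$. Its \emph{value} is
then $\partial\tau(r)/2$. We denote by $t(r)$ the largest value of
an orientation concentrated at $r$.
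\item[(2)] For $U\subseteq V(G)$, let $\Sigma_\tau(U)$ be the set
of all numbers
$\frac12\sum_{v\in U}\varepsilon_v\,\partial\tau(v)$ with
$\varepsilon_v\in\{+1,-1\}$.
\item[(3)] The \emph{imbalance} $\beta(\tau)$ is the least
absolute value of a member of $\Sigma_\tau(V(G))$.
\end{itemize}
}
\end{definition}

Directing an Euler tour that starts at $r$ gives an orientation
concentrated at $r$, so $t(r)$ is defined. Since $-\tau$ is an
orientation whenever $\tau$ is, $t(r)$ is nonnegative and
invariant under switching. By (\ref{Eq:total}),
\begin{equation}\label{Eq:parity}
t(r)\equiv n(\sigma)\pmod 2 .
\end{equation}
Each set $\Sigma_\tau(U)$ is closed under negation and consists of
integers of one parity. The inequality in Theorem~\ref{Th:main}
says precisely that $\beta(\tau)\ge d$.

\section{Lemmas}

Throughout this section $(G,\sigma)$ is a signed eulerian graph.
The first three lemmas translate between trails and orientations.

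\begin{lemma}\label{Le:split}
Let $X\subseteq V(G)$ be nonempty, and let $\tau$ be an
orientation with zero excess at every vertex outside $X$. Then
$E(G)$ can be partitioned into directed trails of two kinds:
\begin{itemize}
\item[\rm (1)] trails with both ends in $X$ and no interior vertex
in $X$;
\item[\rm (2)] balanced closed trails that avoid $X$.
\end{itemize}
\end{lemma}

\begin{proof}
At every vertex outside $X$, pair each half-edge of value $+1$
with one of value $-1$. Following the pairs splits $E(G)$ into
directed trails of the first kind and closed directed trails
avoiding $X$. In a trail of the latter kind the first and last
half-edges are paired, so it is balanced by (\ref{Eq:sign}).
\end{proof}

\begin{lemma}\label{Le:trails}
Let $r\in V(G)$ and $d\ge1$. Then $(G,\sigma)$ has a $d$-odd
decomposition with root $r$ if and only if $d\le t(r)$ and
$d\equiv n(\sigma)\pmod2$. In that case it has an orientation of
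value $d$ concentrated at $r$.
\end{lemma}

\begin{proof}
Given such a decomposition, start each trail at $r$ and direct it
so that its first half-edge has value $+1$. By (\ref{Eq:sign}),
its last half-edge also has value $+1$. This orientation is
concentrated at $r$ and has value $d$. Hence $d\le t(r)$, and
$d\equiv n(\sigma)\pmod 2$ by (\ref{Eq:total}).

Conversely, take an orientation of value $t(r)\ge d$ concentrated
at $r$, and apply Lemma~\ref{Le:split} with $X=\{r\}$. Each trail
of the first kind contributes $2$, $0$, or $-2$ to the excess at
$r$, so at least $d$ of them contribute $2$. Choose $d$ such
trails $T_1,\dots,T_d$. They are unbalanced by (\ref{Eq:sign}).

As $d\equiv n(\sigma)\pmod2$ and the trails of the second kind are
balanced, the other trails of the first kind together contain an
even number of negative edges. Append them all to $T_1$, which
stays unbalanced. While a trail of the second kind remains, the
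connectivity of $G$ provides one that shares a vertex with some
$T_i$. Inserting it into $T_i$ does not change the sign of $T_i$.
In the end we have a $d$-odd decomposition with root $r$.
\end{proof}

\begin{lemma}\label{Le:imbalance}
Every orientation $\tau$ satisfies $\beta(\tau)\le\ell(G,\sigma)$
and $\beta(\tau)\equiv n(\sigma)\pmod2$.
\end{lemma}

\begin{proof}
Switch to a signature with $\ell(G,\sigma)$ negative edges. Half
the total excess of the switched orientation belongs to
$\Sigma_\tau(V(G))$. By (\ref{Eq:total}), this number has absolute
value at most $\ell(G,\sigma)$ and has the parity of $n(\sigma)$.
\end{proof}

We next describe the orientations whose value cannot be raised by
flipping an unbalanced closed trail. Given $\tau$ and
$S\subseteq V(G)$, call an edge of $\delta(S)$ \emph{open} if its
half-edge at $S$ has value $-1$. Components of $G-S$ are
identified with their vertex sets.

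\begin{lemma}\label{Le:blocked}
Let $\tau$ be an orientation of value $t(r)$ concentrated at $r$.
After suitable switchings at vertices other than $r$, there is a
set $S$ containing $r$ such that
\begin{itemize}
\item[\rm (1)] both halves of every negative edge of $G[S]$ have
value $+1$;
\item[\rm (2)] for every component $K$ of $G-S$, at most one edge
of $\delta(K)$ is open.
\end{itemize}
\end{lemma}

\begin{proof}
A \emph{probe} is a directed trail starting at $r$ that is trivial
or whose first half-edge has value $-1$. The \emph{type} of a
nontrivial probe is the value of its last half-edge, and the
trivial probe has type $+1$. Initial segments of probes are
probes. A probe of type $s$ ending at $v$ can be extended through
any unused half-edge at $v$ of value $-s$.

No probe of type $-1$ ends at $r$. Such a probe would be an
unbalanced closed trail, and flipping it would raise the value of
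$\tau$ by $2$.

Partition $V(G)$ into sets $N$, $S$, and $D$, consisting of the
vertices at which probes of no type, of exactly one type, and of
both types end, respectively. Thus $r\in S$. Switch at every
vertex of $S$ at which the probes have type $-1$. We do not switch
at $r$, so the same trails are probes as before, and now
\begin{equation}\label{Eq:star}
\mbox{no probe of type $-1$ ends in $S$.}
\end{equation}

\medskip\noindent
{\bf Claim 1.} {\it If $v\in S$ and $h\in H(v)$ has value $-1$,
then some probe leaves $v$ through $h$.}

Take a probe ending at $v$. If it does not contain $h$, extend it
through $h$. If it does, then by (\ref{Eq:star}) it cannot arrive
at $v$ through $h$, so it leaves $v$ through $h$. This proves the
claim.

\medskip
The two halves of a negative edge have the same value. If that
value were $-1$ on an edge of $G[S]$, Claim~1 would give a probe
contradicting (\ref{Eq:star}). Hence (1) holds.

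No edge joins a vertex $v\in D$ to a vertex of $N$. Indeed, no
probe contains such an edge, yet a probe of the appropriate type
ending at $v$ could be extended by it. So every component $K$ of
$G-S$ lies in $N$ or in $D$. If $K\subseteq N$, then $\delta(K)$
has no open edge by Claim~1.

Assume that $K\subseteq D$. Let $P$ be a shortest probe ending in
$K$, and let $e_0$ be its last edge. No other edge of $P$ has an
end in $K$. Call a probe \emph{good} if it consists of $P$
followed by a possibly trivial trail in $G[K]$. By
(\ref{Eq:star}),
\begin{equation}\label{Eq:exit}
\mbox{no good probe can be extended by an open edge of
$\delta(K)-\{e_0\}$.}
\end{equation}

\medskip\noindent
{\bf Claim 2.} {\it If a good probe ends at $y$, then good probes
of both types end at $y$.}

Let $Q$ be a good probe ending at $y$, and let $s\in\{+1,-1\}$.
Since $y\in D$, some probe $R$ of type $s$ ends at $y$. Let $f$ be
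the last edge of $R$ in $\delta(K)$, and let $R'$ be the final
segment of $R$ beginning with $f$. The probe $R$ traverses $f$
from $S$ to $K$, so $f$ is open by (\ref{Eq:star}). If $f=e_0$,
then $P$ followed by the rest of $R'$ is a good probe of type $s$
ending at $y$.

Suppose that $f\ne e_0$. Let $Q'$ be the shortest initial segment
of $Q$ ending at a vertex of $K$ visited by $R'$. Then $Q'$ is
good and has no edge in common with $R'$. Let $z$ be its last
vertex and $s'$ its type, and let $h$ be a half-edge through which
$R'$ arrives at $z$. If $\tau(h)=-s'$, we can continue $Q'$ by
following $R'$ backwards from $h$ up to and including $f$,
contrary to (\ref{Eq:exit}). Hence $\tau(h)=s'$. Now $Q'$ followed
by the part of $R'$ after $h$ is a good probe of type $s$ ending
at $y$. This proves the claim.

\medskip
Let $K'$ be the set of ends of good probes. It is nonempty. An
edge from $K'$ to $K-K'$ would lie on no good probe, but by
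Claim~2 it would extend one. Since $G[K]$ is connected, $K'=K$.
By Claim~2 again, each edge of $\delta(K)-\{e_0\}$ extends some
good probe. None of these edges is open, by (\ref{Eq:exit}), and
(2) follows.
\end{proof}

For $S\subseteq V(G)$, let $n(\sigma,S)$ be the number of negative
edges of $G[S]$. For a component $K$ of $G-S$, let $n_K$ be the
number of negative edges with at least one end in $K$. Call $K$
\emph{odd} if $n_K+|\delta(K)|/2$ is odd, and let $q(\sigma,S)$ be
the number of odd components of $G-S$. In view of
Lemma~\ref{Le:trails}, the next formula decides which
decompositions exist with a prescribed root.

\begin{lemma}\label{Le:minmax}
For every vertex $r$,
\[
t(r)=\min\bigl\{\,n(\sigma',S)+\tfrac12|\delta(S)|-q(\sigma',S)\,\bigr\},
\]
where $\sigma'$ ranges over the signatures equivalent to $\sigma$
and $S$ over the vertex sets containing~$r$.
\end{lemma}

\begin{proof}
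Fix $\sigma'$ and $S$, and let $\tau$ be an orientation of
$(G,\sigma')$ of value $t(r)$ concentrated at $r$. Let $p_0$ be
the number of edges of $G[S]$ whose halves both have value $-1$.
For a component $K$ of $G-S$, let $p_K$ be the number of open
edges in $\delta(K)$.

Sum $\tau$ over both halves of all edges with an end in $K$. The
half-edges at vertices of $K$ contribute $0$, so
$|\delta(K)|-2p_K\equiv 2n_K\pmod4$. Thus $p_K$ is odd exactly
when $K$ is odd. Summing the excesses over $S$, we obtain
\[
t(r)=n(\sigma',S)-2p_0+\tfrac12|\delta(S)|-\sum_K p_K
\le n(\sigma',S)+\tfrac12|\delta(S)|-q(\sigma',S).
\]
Equality holds if $p_0=0$ and every $p_K$ is at most $1$.
Lemma~\ref{Le:blocked} provides $\sigma'$, $S$, and $\tau$ with
these properties.
\end{proof}

\section{Proof of Theorem~\ref{Th:main}}

We first treat graphs without small edge cuts, where any vertex
can be the root. In the general case this result is applied to one
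side of a minimum cut.

\begin{theorem}\label{Th:connected}
Let $k\ge0$, and let $(G,\sigma)$ be a $2k$-edge-connected signed
eulerian graph with $\ell(G,\sigma)\ge k$ and
$n(\sigma)\equiv k\pmod2$. Then $t(r)\ge k$ for every vertex $r$.
\end{theorem}

\begin{proof}
We may assume that $k\ge1$. Let $\sigma'$ and $S$ attain the
minimum in Lemma~\ref{Le:minmax}. If $S=V(G)$, then
$t(r)=n(\sigma')\ge\ell(G,\sigma)\ge k$. Otherwise $G-S$ has at
least one component, and each component $K$ satisfies
$|\delta(K)|\ge2k$. Therefore
\[
t(r)\ge\sum_K\bigl(\tfrac12|\delta(K)|-1\bigr)\ge k-1 .
\]
Since $t(r)\equiv k\pmod2$ by (\ref{Eq:parity}), we have
$t(r)\ge k$.
\end{proof}

\begin{theorem}\label{Th:root}
For every orientation $\tau$ of a signed eulerian graph
$(G,\sigma)$ there is a vertex $r$ with $t(r)\ge\beta(\tau)$.
\end{theorem}

\begin{proof}
We use induction on $|V(G)|$. Put $d=\beta(\tau)$. If $G$ is
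$2d$-edge-connected, the statement follows from
Lemma~\ref{Le:imbalance} and Theorem~\ref{Th:connected}. This
covers the graphs with one vertex.

Otherwise, let $\{X,Y\}$ be a partition of $V(G)$ into nonempty
sets with $|\delta(X)|$ minimum. Then $|\delta(X)|=2k$ with
$1\le k<d$, and by minimality both $G[X]$ and $G[Y]$ are
connected. Let $a$ and $b$ be the least nonnegative members of
$\Sigma_\tau(X)$ and $\Sigma_\tau(Y)$, respectively. Name the two
sides so that $a\ge b$. Since $a-b\in\Sigma_\tau(V(G))$, we have
\begin{equation}\label{Eq:ab}
a\ge d+b .
\end{equation}
We shall make all excesses in $Y$ zero while changing at most
$a-d$ half-edges at $X$, and then eliminate $Y$.

Form $G_1$ from $G$ by deleting the edges of $G[X]$ and
identifying all vertices of $X$ to one vertex $x$. Then $G_1$ is
eulerian and $2k$-edge-connected, and $x$ has degree $2k$. Let
$\tau_1$ agree with $\tau$ on the half-edges at $Y$ and equal $+1$
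on the half-edges at $x$. Let $\sigma_1$ be the signature for
which $\tau_1$ is an orientation. It agrees with $\sigma$ on
$G[Y]$. If $e\in\delta(X)$ has the half-edge $h$ at $X$, then
\begin{equation}\label{Eq:twist}
\sigma(e)=\tau(h)\,\sigma_1(e).
\end{equation}
As $\partial\tau_1(x)=2k$, the imbalance of $\tau_1$ is
\[
\beta_1=\min\{\,|k-s| : s\in\Sigma_\tau(Y)\,\}.
\]
We claim that there is an integer $m$ with
\begin{equation}\label{Eq:m}
0\le m\le\min\{k,\beta_1\},\qquad m\equiv\beta_1 \pmod 2,
\qquad k-m\le a-d .
\end{equation}
We distinguish two cases.

\medskip\noindent
{\bf Case 1.} $\beta_1\le k$.

Put $m=\beta_1$ and choose $s\in\Sigma_\tau(Y)$ with $|k-s|=m$.
Then $k-m\le s\le 2k$. The number $a-s$ lies in
$\Sigma_\tau(V(G))$, so $|a-s|\ge d$. On the other hand,
$a-s\ge d-2k>-d$ by (\ref{Eq:ab}) and $k<d$. Hence $a-s\ge d$,
which gives $k-m\le s\le a-d$.

\medskip\noindent
{\bf Case 2.} $\beta_1>k$.

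Let $m$ be the member of $\{k-1,k\}$ with the parity of $\beta_1$.
If $m=k$, then $k-m=0\le a-d$. If $m=k-1$, then the members of
$\Sigma_\tau(Y)$ are odd. Thus $b\ge1$, and $k-m=1\le a-d$ by
(\ref{Eq:ab}). This completes the proof of (\ref{Eq:m}).

\medskip
By (\ref{Eq:m}) and Lemma~\ref{Le:imbalance},
Theorem~\ref{Th:connected} applies to $(G_1,\sigma_1)$ with $m$ in
place of $k$. So $(G_1,\sigma_1)$ has an orientation $\tau_2$ of
value at least $m$ concentrated at $x$. Since $x$ has degree $2k$,
at most $k-m$ half-edges at $x$ have value $-1$ under $\tau_2$.
For each half-edge $h$ of $G$, define
\[
\tau^*(h)=
\left\{
\begin{array}{cl}
\tau(h) & \mbox{if $h$ belongs to an edge of $G[X]$,}\\
\tau(h)\tau_2(h) & \mbox{if $h$ is the half at $X$ of an edge of
$\delta(X)$,}\\
\tau_2(h) & \mbox{if $h$ is at a vertex of $Y$.}
\end{array}
\right.
\]
By (\ref{Eq:twist}), $\tau^*$ is an orientation of $(G,\sigma)$.
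Its excess is zero throughout $Y$. It differs from $\tau$ on at
most $k-m$ half-edges at $X$, and each of these changes one excess
by $2$. Consequently every member of $\Sigma_{\tau^*}(X)$ has
absolute value at least $a-(k-m)$, which is at least $d$.

Apply Lemma~\ref{Le:split} to $\tau^*$ and $X$. Let $(G',\sigma')$
be the signed graph on $X$ with one edge for each trail $T$ of the
first kind. The halves of this edge are the first and last
half-edges of $T$, and its sign is $\sigma(T)$. The vertices of
$X$ keep their degrees, and $G'$ contains the connected graph
$G[X]$, so $G'$ is eulerian. By (\ref{Eq:sign}), the restriction
of $\tau^*$ to the half-edges at $X$ is an orientation of
$(G',\sigma')$, and its imbalance is at least $d$. By induction,
$(G',\sigma')$ has an orientation $\tau'$ of value at least $d$
concentrated at some vertex $r\in X$.

On each edge of $G'$, the orientation $\tau'$ agrees with $\tau^*$
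on both halves or on neither. Starting from $\tau^*$, flip in $G$
the trails that correspond to edges of the latter sort. The
resulting orientation of $(G,\sigma)$ agrees with $\tau'$ on all
half-edges at $X$ and still has zero excess throughout $Y$. It is
therefore concentrated at $r$, and $t(r)\ge d$.
\end{proof}

The main results now follow.

\medskip\noindent
{\bf Proof of Theorem~\ref{Th:main}.}
Suppose that $(G,\sigma)$ has a rooted $d$-odd decomposition. By
Lemma~\ref{Le:trails}, $n(\sigma)\equiv d\pmod2$ and there is a
concentrated orientation of value $d$. Its imbalance is $d$.
Conversely, suppose that $n(\sigma)\equiv d\pmod 2$ and
$\beta(\tau)\ge d$ for some orientation $\tau$.
Theorem~\ref{Th:root} gives a vertex $r$ with $t(r)\ge d$, and
Lemma~\ref{Le:trails} gives a $d$-odd decomposition with root $r$.
\hfill$\Box$

\medskip\noindent
{\bf Proof of Corollaries~\ref{Co:degrees} and~\ref{Co:mod}.}
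Suppose that all excesses of an orientation $\tau$ are divisible
by $2d$ and that their sum is an odd multiple of $2d$. Negating
one excess changes the sum by a multiple of $4d$. Thus all members
of $\Sigma_\tau(V(G))$ are odd multiples of $d$, and
$\beta(\tau)\ge d$.

For Corollary~\ref{Co:degrees}, make all edges negative and put
$\tau(h)=+1$ for every half-edge $h$. Then Theorem~\ref{Th:main}
gives case (3). By the previous paragraph, (2) is a special case
of (3), and (1) is a special case of (2).

For Corollary~\ref{Co:mod}, a rooted decomposition yields the
required orientation by Lemma~\ref{Le:trails}. Conversely, let all
excesses of $\tau$ be divisible by the odd number $d$. Being even,
they are divisible by $2d$. Their sum is $2$ modulo $4$ by
(\ref{Eq:total}), so it is an odd multiple of $2d$. Hence
$\beta(\tau)\ge d$, and Theorem~\ref{Th:main} applies.
\hfill$\Box$

\medskip
We end by showing that Corollary~\ref{Co:degrees} cannot be
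improved, either in its degree condition or by prescribing the
root.

\begin{proposition}\label{Pr:sharp}
Let $d\ge1$.
\begin{itemize}
\item[\rm (1)] If a nonempty sequence of positive even integers
can be split into two parts whose sums differ by less than $2d$,
then it is the degree sequence of an eulerian graph that has no
$d$ edge-disjoint closed trails of odd length.
\item[\rm (2)] If $d\ge2$, there is a connected simple
$2d$-regular graph of odd order in which only one vertex is the
root of a $d$-odd decomposition.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Take vertex sets $A$ and $B$ for the two parts, with the sum
over $A$ exceeding the sum over $B$ by $2c$, where $0\le c<d$.
Match the half-edges at $B$ with distinct half-edges at $A$, and
pair up the remaining ones. This gives a graph with the prescribed
degrees and no edge inside $B$. Among all such graphs choose one
with the fewest components. If there are two components, take an
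edge $uv$ in one and an edge $u'v'$ in the other, with
$u,u'\in A$. Neither edge is a bridge, as all degrees are even.
Replacing them by $uv'$ and $u'v$ merges the two components, a
contradiction. So the graph is eulerian. It has exactly $c$ edges
inside $A$, and every closed trail of odd length contains one of
them.

(2) Take $d$ copies of $K_{2d,2d}$. In each copy delete one edge
and join both its ends to a common new vertex $r$. The resulting
graph is connected and $2d$-regular, and it has $4d^2+1$ vertices.
Deleting $r$ leaves a bipartite graph, so every closed trail of
odd length passes through $r$. If such a trail also visits a given
copy, it uses both edges between that copy and $r$. Hence no
vertex other than $r$ lies on two edge-disjoint closed trails of
odd length. By Corollary~\ref{Co:degrees}, $r$ is a root.
\end{proof}

\end{document}
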